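\documentclass[12pt]{amsart}

\usepackage{amsthm,amsfonts,amssymb,amsmath}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Alb}{Alb}
\DeclareMathOperator{\Sym}{Sym}

\begin{document}
\title[Severi inequality, morphisms and irregularity]{Severi inequality with a morphism and with the irregularity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\tableofcontents

\section{Introduction}
\subsection{Main result}
All varieties in this paper are complex and projective. For a smooth variety $X$ of dimension $n$, let $q(X)=h^1(\mathcal O_X)$ and let $\vol(X)$ be the volume of $K_X$. If $X$ is of general type, $\vol(X)$ is the number $K^n$ of a minimal model. The variety $X$ has \textit{maximal Albanese dimension} when its Albanese map is generically finite onto its image. For such an $X$ of general type, the Severi inequality of Zhang \cite{Zh} and Barja \cite{Ba} states that
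\begin{equation}\label{severi}
\vol(X)\ge 2n!\,\chi(K_X).
\end{equation}

Equality forces $q(X)=n$ \cite{BPS2}, and the following example suggests what is gained when $q(X)>n$. Take a curve $C$ of genus $g\ge1$, a divisor $D$ on $C$ of degree $l\ge 2g$, and a principally polarized Abelian variety $(A,\Theta)$ of dimension $n-1\ge1$. Let $X$ be the double cover of $C\times A$ branched along a smooth member of $|2(D\boxtimes\Theta)|$. Then
$$
q(X)=g+n-1,\qquad \vol(X)=2n!\,(2g-2+l),\qquad \chi(K_X)=g-1+l,
$$
so that
$$
\vol(X)=2n!\,\big(\chi(K_X)+q(X)-n\big).
$$

Our first theorem shows that a term of the order $n!\,(q-n)$ is always present. We say that $X$ \textit{has a higher irrational pencil} if, in some quotient Abelian variety of $\Alb(X)$, the image of $X$ is a proper subvariety of dimension less than $n$.

\begin{theorem}\label{irregularity}
Let $X$ be a smooth variety of general type and of maximal Albanese dimension, with $n=\dim X\ge2$ and $q=q(X)$.
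\begin{itemize}
\item[(1)] We always have
$$
\vol(X)\ge 2n!\,\chi(K_X)+\tfrac12\, n!\,(q-n).
$$
\item[(2)] If the Albanese image of $X$ is not of general type, then
$$
\vol(X)\ge 2n!\,\big(\chi(K_X)+q-n\big).
$$
\item[(3)] If $X$ has a higher irrational pencil, then
$$
\vol(X)\ge 2n!\,\big(\chi(K_X)+q-n-1\big).
$$
\end{itemize}
\end{theorem}

By the example, (2) is optimal for all $q\ge n\ge2$. Theorem \ref{irregularity} is deduced from the following strengthening of \eqref{severi}, which takes a morphism into account.

\begin{theorem}\label{relative}
Let $f:X\to Z$ be a surjective morphism between smooth varieties of maximal Albanese dimension, with $X$ of general type. Put $n=\dim X$ and $k=\dim Z\ge1$.
\begin{itemize}
\item[(1)] If $k<n$ and $f$ has connected fibers, with general fiber $F$, then
$$
\vol(X)\ge 2n!\,\chi(K_X)+\binom nk\vol(Z)\big(\vol(F)-(n-k)!\,\chi(K_F)\big).
$$
\item[(2)] If $k=n$, then
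$$
\vol(X)-2n!\,\chi(K_X)\ge \vol(Z)-2n!\,\chi(K_Z).
$$
\end{itemize}
\end{theorem}

By \eqref{severi} for $F$, the last term in (1) is at least $\frac12\binom nk\vol(Z)\vol(F)$. The inequality (1) is optimal for all $n>k\ge 1$. It is an equality for $X=Z\times F$, where $F$ is any variety of general type and of maximal Albanese dimension and $Z$ is a double cover of an Abelian variety branched along a smooth ample divisor.

Several cases were known in low dimension. For surfaces, \eqref{severi} is due to Pardini \cite{Pa}, and Lu and Zuo \cite{LZ} proved
$$
K^2\ge\min\{\tfrac92\chi,\ 4\chi+4(q-2)\}.
$$
Very recently, $K^2\ge 6\chi+2q-6$ was proved for surfaces with birational Albanese map \cite{DJLL}, and $K^2\ge4\chi+4(q-3)$ for all minimal surfaces of general type and of maximal Albanese dimension \cite{DLL}. So Theorem \ref{irregularity} is of interest for $n\ge3$. There it answers a question of Jiang \cite[Introduction, Question (2)]{Ji}, who asked for Severi type inequalities involving the irregularity. The refinements of Barja, Pardini and Stoppino \cite{BPS} raise the slope $2n!$ under hypotheses on the Albanese map, and say nothing about double covers such as those above.

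For $k=1$, Theorem \ref{relative} (1) is a case of the relative Severi inequality, conjectured by Barja and Stoppino and proved by Hu and Zhang \cite{HZ}. Its literal analogue over a base of higher dimension is false (Remark \ref{false}), and (1) is a valid replacement. For surfaces, a partial form of (2) is \cite[Proposition 2.1]{DLL}.

We do not obtain the optimal coefficient in Theorem \ref{irregularity} (1). It is at most $2n!$, and we expect the value $2n!$ when $n\ge3$. For varieties without higher irrational pencils, our proof reduces this to the bound $\vol\ge 4n!\,\chi$ for varieties with birational Albanese map (Remark \ref{conditional}). That bound would follow from the inequality $\vol\ge(n+1)!\,\chi$ proposed in \cite{BPS}, which we do not prove.

\subsection{Idea of the proof}
We cut $Z$ down to a curve $B$ by hyperplane sections, and sort the canonical forms on $X$ by their orders of vanishing along the cuts. Their leading terms generate vector bundles on $B$. Following Xiao \cite{Xi}, we use the Harder--Narasimhan filtrations of these bundles both to bound the number of sections and to produce volume. The volume is recorded in an Okounkov body of $K_X$.

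This body also contains the product of the bodies of $K_Z$ and $K_F$. Over the body of $K_Z$, only slopes at most $2g(B)-2$ are relevant, and there Clifford's inequality on $B$ saves a factor $2$. Clifford's inequality on a curve in $F$ saves another factor $2$. Comparing the two parts of the body slice by slice gives Theorem \ref{relative} (1), up to an error term (Proposition \ref{fibration}). When $f$ is generically finite, the second factor comes from a relative Clifford inequality for coverings of curves (Lemma \ref{relclifford}).

The errors disappear in the limit over Albanese liftings. This last step is Pardini's \cite{Pa}, and the reduction to curves by hyperplane sections follows \cite{Ba, Zh, BPS}.

\section{Preliminaries}
For a line bundle $L$ on an $n$-dimensional variety we write $v(L)=\vol(L)/n!$. We also put
$$
v(X)=v(K_X),\qquad \chi(X)=\chi(K_X).
$$
Generic vanishing \cite{GL1, Ha} is used in the following form. If $a:X\to A$ is a morphism to an Abelian variety which is generically finite onto its image, then
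\begin{equation}\label{gv}
h^0(K_X\otimes a^*\alpha)=\chi(X)\quad\text{for general }\alpha\in\Pic^0(A).
\end{equation}

\subsection{Leading terms and Okounkov bodies}
Fix a flag
$$
X=X_0\supset X_1\supset\cdots\supset X_n
$$
of smooth irreducible subvarieties, with $X_i$ of codimension $i$. Given $0\ne s\in H^0(X,L)$, let $\nu_1(s)$ be its order along $X_1$. Divide $s$ by this power of the equation of $X_1$, restrict to $X_1$, and repeat. This defines $\nu(s)\in\mathbb N^n$.

After $i$ steps we have $x=(\nu_1(s),\dots,\nu_i(s))$ and a nonzero section, the \textit{leading term} of $s$, of a line bundle $L_x$ on $X_i$. For a subspace $V\subset H^0(X,L)$ and $x\in\mathbb N^i$, the leading terms with index $x$ form, together with $0$, a subspace $V_x\subset H^0(X_i,L_x)$. These are the graded pieces of the lexicographic filtration of $V$, so
$$
\dim V=\sum_{x\in\mathbb N^i}\dim V_x .
$$

For $L$ big, the Okounkov body $\Delta(L)\subset\mathbb R^n$ is the closure of the set of points $\nu(s)/m$ with $0\neq s\in H^0(L^m)$. By \cite[Theorems A and B]{LM}, it is a convex body of Euclidean volume $v(L)$ and depends only on the numerical class of $L$. Moreover, these bodies are the fibers over big classes of a closed convex cone in $\mathbb R^n\times N^1(X)_{\mathbb R}$.

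Multiplying sections gives two further facts. Every rational interior point of $\Delta(L)$ has the form $\nu(s)/m$. And if $M$ is base point free and $s\in H^0(M)$ is nonzero, then
\begin{equation}\label{segment}
\Delta(L)+[0,\nu(s)]\subset\Delta(L\otimes M).
\end{equation}

We need a version for linear systems which may define maps of degree greater than one. Let $0\ne V\subset H^0(X,L)$ have base ideal $\mathfrak b$. Let $\Gamma(V)\subset\mathbb R^n$ be the set of all limits of sequences $\nu(s_j)/m_j$, where $m_j\to\infty$ and
$$
0\ne s_j\in H^0(X,\mathfrak b^{m_j}\otimes L^{m_j}\otimes G)
$$
for some line bundle $G$ independent of $j$. On $X_i$ we use the induced flag. On a curve, $\delta(V)$ denotes the degree of the moving part of $V$.

\begin{lemma}\label{gamma}
The following hold.
\begin{itemize}
\item[(1)] If $L$ is big, then $\Gamma(V)\subset\Delta(L)$.
\item[(2)] Let $0\ne W\subset H^0(L^m)$. If $V^m\subset W$, then $m\Gamma(V)\subset\Gamma(W)$. If $W\subset H^0(\mathfrak b^m\otimes L^m)$, then $\Gamma(W)\subset m\Gamma(V)$.
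\item[(3)] If $x\in\mathbb N^i$ and $V_x\ne0$, then $\{x\}\times\Gamma(V_x)\subset\Gamma(V)$.
\item[(4)] If $X$ is a curve, then $\Gamma(V)$ contains an interval of length $\delta(V)$.
\end{itemize}
\end{lemma}

\begin{proof}
Part (1) holds because the cone above is closed. For (2), compare the base ideals. In the first assertion one makes $m_j$ divisible by $m$ by multiplying $s_j$ with fewer than $m$ elements of $V$. Part (4) follows from the Riemann--Roch formula on taking $\deg G\ge2g(X)$.

For (3), write $Y=X_i$, let $\mathfrak c$ be the base ideal of $V_x$, and let $G'$ be a line bundle on $Y$. Since $V_x$ generates $\mathfrak c\otimes L_x$, the graded module
$$
\bigoplus_{m\ge0} H^0(Y,\mathfrak c^m\otimes L_x^m\otimes G')
$$
is finitely generated over $\Sym V_x$. Let $t_1,\dots,t_p$ be homogeneous generators, of degrees $m_1,\dots,m_p$. Lift $V_x$ linearly to $V$, and let $s_0$ be the lift of some $t_0\ne0$.

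For $G$ sufficiently ample on $X$, there is a nonzero section $u$ of $G|_Y\otimes G'^{-1}$ such that each $ut_l/t_0^{m_l}$ is the restriction of some $g_l\in H^0(X,G)$. Let $t=\sum t_lp_l\ne0$ be an element of degree $m$ of the module, with $p_l\in\Sym^{m-m_l}V_x$. If $\tilde p_l$ is the lift of $p_l$, then
$$
s=\sum_l g_l\,s_0^{m_l}\,\tilde p_l\ \in\ H^0(X,\mathfrak b^m\otimes L^m\otimes G)
$$
has index $mx$ and leading term $ut$. Thus $\nu(s)=(mx,\nu(u)+\nu(t))$. As $u$ does not depend on $t$, the assertion follows.
\end{proof}

\subsection{The body of a fibration}
Let $f:X\to Z$ be a fibration of smooth varieties, that is, a surjective morphism with connected fibers. A prime divisor on $X$ is \textit{$f$-exceptional} if its image has codimension at least two. Call $f$ \textit{prepared} if there is a birational morphism from $X$ to a smooth variety which contracts all $f$-exceptional divisors. In that case, a pluricanonical form which is regular away from these divisors is regular everywhere.

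Every fibration has a prepared birational model \cite[Lemma 7.3]{Vi}. We also use Viehweg's weak positivity theorem \cite[Theorem III]{Vi}: for $H$ ample on $Z$ and $m,a\ge1$, there is $b\ge1$ such that
\begin{equation}\label{wp}
\big(\Sym^{ab}f_*K_{X/Z}^m\big)^{**}\otimes H^b
\end{equation}
is generically generated by global sections.

The next lemma is the Okounkov body form of Kawamata's inequality $v(X)\ge v(Z)v(F)$ \cite[Appendix]{Ka}.

\begin{lemma}\label{product}
Let $f:X\to Z$ be a prepared fibration with $X$ and $Z$ of general type, and let $F$ be the fiber over a very general point $z$. Consider a flag on $X$ made of the preimages of a flag on $Z$ ending at $z$, followed by a flag on $F$. Then
$$
\Delta(K_Z)\times\Delta(K_F)\subset\Delta(K_X).
$$
\end{lemma}

\begin{proof}
Take nonzero sections $t\in H^0(K_Z^l)$ and $s\in H^0(K_F^m)$. Fix an ample $H$, a multiple $h$ of $l$, and $0\ne u\in H^0(K_Z^h\otimes H^{-1})$. Let $a$ be a multiple of $l$ with $am>h$, and let $b$ be as in \eqref{wp}.

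As $z$ is very general, $s^{ab}$ extends to a section $\tilde s$ of $K_{X/Z}^{abm}\otimes f^*H^b$ away from the $f$-exceptional divisors. Put $j=b(am-h)/l$. Then $\tilde s\cdot f^*(u^bt^j)$ is a regular section of $K_X^{abm}$, with valuation
$$
\big(b\,\nu(u)+j\,\nu(t),\ ab\,\nu(s)\big).
$$
Dividing by $abm$ and letting $a\to\infty$, we get $(\nu(t)/l,\nu(s)/m)\in\Delta(K_X)$.
\end{proof}

\section{Relative Clifford inequality}
In this section $B$ is a smooth curve of genus at least two, and $\kappa=2g(B)-2$. For a vector bundle $\mathcal E$ on $B$ and $\mu\in\mathbb R$, let $\mathcal E^{>\mu}$ be the largest term of the Harder--Narasimhan filtration all of whose slopes exceed $\mu$. Put
$$
\deg_\mu\mathcal E=\int_\mu^\infty\rk\mathcal E^{>t}\,dt=\max_{\mathcal G\subset\mathcal E}\,(\deg\mathcal G-\mu\rk\mathcal G).
$$
The second expression shows that $\deg_\mu$ can only decrease on passing to a subsheaf. Recall that, in characteristic zero, tensor products and pull-backs by finite maps of semistable bundles are semistable.

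\begin{lemma}\label{sections}
We have $2h^0(\mathcal E)\le \deg_0\mathcal E+\deg_\kappa\mathcal E+2\rk\mathcal E$.
\end{lemma}

\begin{proof}
We may assume that $\mathcal E$ is semistable, of slope $\mu$. If $\mu<0$, then $h^0(\mathcal E)=0$. If $0\le\mu\le\kappa$, the assertion is Clifford's inequality $h^0(\mathcal E)\le\frac12\deg\mathcal E+\rk\mathcal E$ \cite[Theorem 2.1]{BGN}. If $\mu>\kappa$, then $h^1(\mathcal E)=0$ and the Riemann--Roch formula applies.
\end{proof}

Now let $f:C\to B$ be a morphism of smooth irreducible curves, of degree $e$. For a line bundle $L$ on $C$, the pull-back of the maximal destabilizing subbundle of $f_*L$ is semistable and maps nontrivially to $L$. Hence
\begin{equation}\label{mumax}
\mu_{\max}(f_*L)\le\deg L/e .
\end{equation}

\begin{lemma}\label{relclifford}
If $0\le\deg L\le\deg K_{C/B}$, then $2\deg_0 f_*L\le\deg L$.
\end{lemma}

\begin{proof}
We imitate the classical proof of Clifford's theorem, with slopes in place of sections. Put $R=\deg K_{C/B}$ and
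$$
\mathcal A=f_*L,\qquad \mathcal A'=f_*(K_{C/B}\otimes L^{-1})=\mathcal A^*,\qquad \mathcal W=f_*K_{C/B}.
$$
Then $\deg\mathcal W=R/2$ and
\begin{equation}\label{rr}
\deg_0\mathcal A-\deg_0\mathcal A'=\deg\mathcal A=\deg L-R/2 .
\end{equation}
This settles the case $\deg_0\mathcal A'=0$, and the case $\deg_0\mathcal A=0$ is trivial.

Let $a_1\ge\dots\ge a_e$ be the slopes of $\mathcal A$, repeated according to rank, and define $a_j'$ and $w_j$ similarly for $\mathcal A'$ and $\mathcal W$. We may now assume $a_1,a_1'>0$. Since $\mathcal W^*=f_*\mathcal O_C$, \eqref{mumax} gives $w_j\ge0$.

Consider the multiplication $\mathcal A\otimes\mathcal A'\to\mathcal W$. Restrict it to the tensor product of the part of $\mathcal A$ with slopes $\ge a_j$ and the maximal destabilizing subbundle of $\mathcal A'$. The image has all its slopes $\ge a_j+a_1'$. It has rank at least $j$, because $\mathbb C(C)$ is a field. Hence $w_j\ge a_j+a_1'$, and symmetrically $w_j\ge a_1+a_j'$. In all cases,
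$$
w_j\ge\max(a_j,0)+\max(a_j',0).
$$
Summing over $j$ gives $\deg_0\mathcal A+\deg_0\mathcal A'\le R/2$. Add this to \eqref{rr}.
\end{proof}

\begin{lemma}\label{traceless}
Let $\deg L\le 2g(C)-2$, and let $0\ne U\subset H^0(C,L)$ generate a subsheaf $\mathcal E\subset f_*L$ of rank at most $e-1$. Then for every $\ell\in[0,\kappa]$,
$$
2\dim U\le\max\{\delta(U),e\ell\}-\ell+2(e-1).
$$
\end{lemma}

\begin{proof}
Removing the base points, we may assume $\deg L=\delta(U)=:\delta$. By Lemma \ref{sections}, it suffices to prove
$$
\deg_0\mathcal E+\deg_\kappa\mathcal E\le\max\{\delta,e\ell\}-\ell .
$$

If $\delta\le e\kappa$, then by \eqref{mumax} the left side is at most $(1-1/e)\delta$. This is at most $\delta-\ell$ if $e\ell\le\delta$, and at most $(e-1)\ell$ otherwise.

If $\delta>e\kappa$, then Lemma \ref{relclifford} applies to $L\otimes f^*K_B^{-1}$. It gives
$$
2\deg_\kappa\mathcal E\le2\deg_\kappa f_*L\le\delta-e\kappa.
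$$
Also $\deg_0\mathcal E\le(e-1)\kappa+\deg_\kappa\mathcal E$. So the left side is at most $\delta-\kappa\le\delta-\ell$.
\end{proof}

\section{Numerical inequalities}
Throughout this section, $f:X\to Z$ is a surjective morphism between smooth varieties of general type and of maximal Albanese dimension, of dimensions $n$ and $k\ge1$. We fix a big and base point free line bundle $N$ on $Z$.

Let $Z_i$, for $i\le k-1$, be the intersection of $i$ very general members of $|N|$, and put $X_i=f^{-1}(Z_i)$. By Bertini's theorem, these varieties are smooth and irreducible. Let $B$ be the curve $Z_{k-1}$, and complete the flag on $Z$ by a very general point $b\in B$.

By adjunction, $K_Z\cdot B\le\kappa:=2g(B)-2$. The leading term on $B$ of a section of $K_Z^m$ therefore has at most $m\kappa$ zeros, so that
\begin{equation}\label{height}
\Delta(K_Z)\subset\mathbb R^{k-1}\times[0,\kappa].
\end{equation}
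For $x\in\mathbb N^{k-1}$ we write $|x|=\sum x_i$. If $L$ is a line bundle on $X$, then $L_x=(L\otimes f^*N^{-|x|})|_{X_{k-1}}$.

\subsection{Fibrations}
\begin{prop}\label{fibration}
Assume that $f$ is a prepared fibration with general fiber $F$ of dimension $r\ge1$. Let $M$ be a base point free line bundle on $X$ with $M|_F$ big. Put
$$
t_1=\frac{K_X\cdot f^*N^{k-1}\cdot M^r}{f^*N^k\cdot M^r},\qquad t_2=\frac{K_F\cdot (M|_F)^{r-1}}{(M|_F)^r},
$$
and $D=K_X+(k-1)f^*N+(r-1)M$. Then
$$
v(D)\ge 2\chi(X)+v(Z)\big(v(F)-\chi(F)\big)-\varepsilon,
$$
where $\varepsilon=2(1+t_1)^{k-1}\big(\chi(F)+t_1(1+t_2)^{r-1}N^k\big)$.
\end{prop}

\begin{proof}
The Albanese map of $X$ is generically finite on a general fiber. By \eqref{gv} we can therefore choose $\alpha\in\Pic^0(X)$ such that $L=K_X\otimes\alpha$ satisfies
$$
h^0(L)=\chi(X),\qquad \rk f_*L\le\chi(F).
$$
Make this choice before choosing the flag, and put $V=H^0(X,L)$.

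For $x\in\mathbb N^{k-1}$, let $\mathcal E_x\subset f_*L_x$ be the vector bundle on $B$ generated by $V_x$, and put $\rho_x(\mu)=\rk\mathcal E_x^{>\mu}$. Then $\rk\mathcal E_x\le\chi(F)$. These bundles do not depend on $b$. Hence, for $F=f^{-1}(b)$, the fibers at $b$ of all the $\mathcal E_x^{>\mu}$ inject into $H^0(F,L|_F)$.

Continue the flag on $X$ by $X_k=F$. Then cut $F$ by $r-1$ general members of $|M|$, down to a smooth irreducible curve $C$, and end with a point of $C$. The equations of the chosen members of $|f^*N|$ and $|M|$ have the corresponding unit vectors as valuations. So \eqref{segment} gives
\begin{equation}\label{cube}
\Delta(K_X)+[0,1]^{k-1}\times\{0\}\times[0,1]^{r-1}\times\{0\}\subset\Delta(D).
\end{equation}
For $(\xi,\mu)\in\mathbb R_{\ge0}^{k-1}\times\mathbb R_{\ge0}$, let $w(\xi,\mu)$ be the $r$-dimensional volume of the slice of $\Delta(D)$ over $(\xi,\mu)$. Thus $v(D)=\int w$. We always write $x=\lfloor\xi\rfloor$. By Lemma \ref{product},
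\begin{equation}\label{first}
w(\xi,\mu)\ge v(F)\quad\text{for }(\xi,\mu)\in\Delta(K_Z).
\end{equation}

\textbf{Step 1}. We claim that if $\rho_x(\mu)>0$, then
\begin{equation}\label{second}
w(\xi,\mu)\ge 2\rho_x(\mu)-2(1+t_2)^{r-1}\quad\text{and}\quad \mu\le t_1N^k .
\end{equation}
Let $\mathcal E'=\mathcal E_x^{>\mu}$, and let $U\subset H^0(F,L|_F)$ be its fiber at $b$. Take a rational number $\mu'\ge0$ smaller than the least slope of $\mathcal E'$. For large and divisible $m$, the bundle $(\Sym^m\mathcal E')(-m\mu'b)$ has all slopes greater than $\kappa+1$, so it is globally generated.

Let $W\subset H^0(X_{k-1},L_x^m)$ be the image of its space of sections. The elements of $W$ lie in the $m$-th power of the base ideal of $V_x$, and $W_{m\mu'}=U^m$. Lemma \ref{gamma} gives
$$
\{\mu'\}\times\Gamma(U)\subset\tfrac1m\Gamma(W)\subset\Gamma(V_x),\qquad \{x\}\times\Gamma(V_x)\subset\Delta(K_X).
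$$
Letting $\mu'\to\mu$, we find $\{(x,\mu)\}\times\Gamma(U)\subset\Delta(K_X)$. Moreover, $W\ne0$ shows that $m(L_x-\mu'F)$ is effective on $X_{k-1}$. Intersecting with $M^r$ gives $\mu'\le t_1N^k$, hence $\mu\le t_1N^k$.

Next consider the spaces $U_y$ on $C$, for $y\in\mathbb N^{r-1}$. They consist of sections of line bundles of degree
$$
K_F\cdot C-|y|\,(M|_F)^r\le2g(C)-2.
$$
So $U_y\ne0$ implies $|y|\le t_2$, and Clifford's inequality gives $\delta(U_y)\ge2\dim U_y-2$. By Lemma \ref{gamma} and \eqref{cube}, the slice over $(\xi,\mu)$ contains, for each such $y$, the product of $y+[0,1)^{r-1}$ with an interval of length $\delta(U_y)$. These sets are disjoint, and $\sum\dim U_y=\rho_x(\mu)$. This proves \eqref{second}.

\textbf{Step 2}. Define
$$
\psi(\xi,\mu)=\begin{cases}\rho_x(\mu)&\text{if }0\le\mu\le\kappa,\\ 2\rho_x(\mu)&\text{if }\mu>\kappa.\end{cases}
$$
If $V_x\ne0$, then intersecting $L_x$ with $M^r$ gives $|x|\le t_1$. So at most $(1+t_1)^{k-1}$ indices $x$ occur. Since $\dim V_x\le h^0(\mathcal E_x)$, Lemma \ref{sections} yields
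$$
\int\psi\ \ge\ 2\chi(X)-2(1+t_1)^{k-1}\chi(F).
$$

On $\Delta(K_Z)$ we have $\psi\le\chi(F)$ by \eqref{height}. So there, by \eqref{first},
$$
w\ge\psi+v(F)-\chi(F).
$$
At the other points, $w\ge\psi$ if $\psi=0$, and $w\ge\psi-2(1+t_2)^{r-1}$ otherwise, by \eqref{second}. The set where $\psi>0$ has volume at most $(1+t_1)^{k-1}t_1N^k$, and $\Delta(K_Z)$ has volume $v(Z)$. Integration gives the proposition.
\end{proof}

\subsection{Generically finite morphisms}
\begin{prop}\label{finite}
Assume that $k=n$ and that $f$ has degree $e$. Put
$$
t=\frac{K_X\cdot f^*N^{n-1}}{f^*N^n},\qquad D=K_X+(n-1)f^*N .
$$
Then
$$
v(D)-v(Z)\ge2\big(\chi(X)-\chi(Z)\big)-2(e-1)(1+t)^{n-1}.
$$
\end{prop}

\begin{proof}
Let $C=X_{n-1}$, and complete the flag on $X$ by a point of $C$ over $b$. For $\xi\in\mathbb R^{n-1}_{\ge0}$, let $\ell(\xi)$, $\ell'(\xi)$ and $w(\xi)$ be the lengths of the slices over $\xi$ of $\Delta(K_Z)$, $\Delta(K_X)$ and $\Delta(D)$. By \eqref{height}, $\ell\le\kappa$.

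\textbf{Step 1}. We show that $\ell'\ge e\ell$ almost everywhere. Let $(\xi,\mu_1)$ and $(\xi,\mu_2)$ be rational interior points of $\Delta(K_Z)$. They have the form $\nu(s_1)/m$ and $\nu(s_2)/m$ with $s_i\in H^0(K_Z^m)$. The ratio of the leading terms of $s_1$ and $s_2$ is a rational function on $B$ of degree at least $m|\mu_1-\mu_2|$.

Let $W\subset H^0(K_X^m)$ be spanned by the pull-backs of $s_1$ and $s_2$. Since $f$ is \'etale over $b$, both pull-backs have index $m\xi$, and
$$
\delta(W_{m\xi})\ge em|\mu_1-\mu_2|.
$$
By Lemma \ref{gamma}, $\ell'(\xi)\ge e|\mu_1-\mu_2|$. Thus $\ell'\ge e\ell$ at the rational points of the interior of the projection of $\Delta(K_Z)$. Both functions are concave, hence continuous, on this open set, and the claim follows.

\textbf{Step 2}. Take $\alpha\in\Pic^0(Z)$ general, let $L=K_X\otimes f^*\alpha$, and let $V$ be the kernel of the trace map
$$
H^0(X,L)\longrightarrow H^0(Z,K_Z\otimes\alpha).
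$$
By \eqref{gv}, $\dim V\ge\chi(X)-\chi(Z)$.

Near $b$, the morphism $f$ is finite and \'etale, and the equations of the $X_i$ with $i\le n-1$ are pulled back from $Z$. So the trace commutes with taking leading terms, and the elements of $V_x$ have trace zero. Hence $V_x$ generates a subsheaf of $f_*L_x$ of rank at most $e-1$. Also $\deg L_x\le K_X\cdot C\le2g(C)-2$, and $V_x\ne0$ implies $|x|\le t$.

Put $x=\lfloor\xi\rfloor$. By \eqref{segment}, $\Delta(D)$ contains $\Delta(K_X)+[0,1]^{n-1}\times\{0\}$. Step 1 and Lemma \ref{gamma} therefore give, almost everywhere, $w(\xi)\ge e\ell(\xi)$, and also $w(\xi)\ge\delta(V_x)$ if $V_x\ne0$. By Lemma \ref{traceless},
$$
w(\xi)-\ell(\xi)\ge2\dim V_x-2(e-1)\quad\text{if }V_x\ne0,
$$
while $w(\xi)-\ell(\xi)\ge0$ if $V_x=0$. Integrating over $\xi$ finishes the proof.
\end{proof}

\section{Proof of Theorem \ref{relative}}
If $Z$ is not of general type, then $\vol(Z)=0$ and $\chi(Z)\ge0$, so both statements follow from \eqref{severi}. We assume from now on that $Z$ is of general type.

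Put $m=q(Z)\ge k$, and let $Z_d$ be the base change of $Z\to\Alb(Z)$ by multiplication by $d$. It is a connected \'etale cover of degree $d^{2m}$. Fix a very ample line bundle on $\Alb(Z)$, and let $N$ and $N_d$ be its pull-backs by $Z\to\Alb(Z)$ and by the first map $Z_d\to\Alb(Z)$ of the base change diagram. Then $d^2N_d$ is numerically equivalent to the pull-back of $N$. Recall that $v$ and $\chi$ are multiplicative in \'etale covers.

\begin{proof}[Proof of (1)]
The statement is birational, so we may assume that $f$ is prepared. Put $r=n-k$. Let $A'\subset\Alb(X)$ be the Abelian subvariety generated by the differences of points in the image of $F$, and put $m'=\dim A'\ge r$. Choose a homomorphism $\Alb(X)\to A'$ which restricts to an isogeny of $A'$. The resulting morphism $X\to A'$ is generically finite on $F$, and $H_1(F,\mathbb Z)\to H_1(A',\mathbb Z)$ has finite cokernel.

Let $d$ be prime to the order of this cokernel. Let $X_d$ be the base change of $X\to\Alb(Z)\times A'$ by multiplication by $d$. The general fiber of $f_d:X_d\to Z_d$ is a connected \'etale cover of $F$ of degree $d^{2m'}$. In particular, $X_d$ is connected and $f_d$ is a fibration. It is prepared, because birational morphisms of smooth varieties preserve the fundamental group.

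Define $M$ on $X$ and $M_d$ on $X_d$ from a very ample line bundle on $A'$, in the same way as $N$ and $N_d$. Apply Proposition \ref{fibration} to $(f_d,N_d,M_d)$. Compared with $(f,N,M)$, the numbers $t_1$ and $t_2$ are multiplied by $d^2$, the number $N^k$ by $d^{2m-2k}$, and $\chi(F)$ by $d^{2m'}$. Hence the error term is
$$
O(d^{2k-2+2m'})+O(d^{2m+2r-2})=O(d^{2m+2m'-2}).
$$
Dividing by $d^{2m+2m'}$, we obtain
\begin{multline*}
v\Big(K_X+\frac{(k-1)f^*N+(r-1)M}{d^2}\Big)\\
\ge2\chi(X)+v(Z)\big(v(F)-\chi(F)\big)-O(d^{-2}).
\end{multline*}
The volume is continuous, so letting $d\to\infty$ gives
\begin{equation}\label{normalized}
v(X)\ge2\chi(X)+v(Z)\big(v(F)-\chi(F)\big).
\end{equation}
This is (1) divided by $n!$.
\end{proof}

\begin{proof}[Proof of (2)]
Let $d$ be prime to the index of $f_*H_1(X,\mathbb Z)$ in $H_1(Z,\mathbb Z)$. Then $X_d=X\times_ZZ_d$ is connected, and $X_d\to Z_d$ has the same degree as $f$. In Proposition \ref{finite} for $(X_d\to Z_d,N_d)$, the error term is $O(d^{2n-2})=O(d^{2m-2})$. Dividing by $d^{2m}$ and letting $d\to\infty$, we get
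$$
v(X)-v(Z)\ge2\big(\chi(X)-\chi(Z)\big).\qedhere
$$
\end{proof}

\begin{remark}\label{false}
The inequality \eqref{normalized} can be written as
$$
v(X)-v(Z)v(F)\ge2\big(\chi(X)-\tfrac12v(Z)\chi(F)\big).
$$
When $Z$ is a curve, $\frac12v(Z)=\chi(Z)$, and this is the form used in \cite{HZ}. In general one cannot replace $\frac12v(Z)$ by $\chi(Z)$.

Let $C\to E$ be a double cover of an elliptic curve by a curve of genus two. For $j\ge3$, let $W_j$ be a resolution of the quotient of $C^j$ by the diagonal involution. The threefold $W_3$ is the example of Ein and Lazarsfeld \cite{EL}. The quotient has terminal singularities, so $v(W_j)=2^{j-1}$. The direct image of $K_C$ on $E$ is $\mathcal O_E\oplus L$ with $\deg L=1$. Taking invariants, we find $\chi(W_j)=0$ for $j$ odd and $\chi(W_j)=1$ for $j$ even.

For suitable resolutions, $W_4\to W_3$ is a fibration with general fiber $C$, and
$$
v(W_4)-v(W_3)v(C)=0,\qquad \chi(W_4)-\chi(W_3)\chi(C)=1 .
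$$
Similarly, the map $C^3\dashrightarrow W_3$ shows that the right side of Theorem \ref{relative} (2) cannot be multiplied by $\deg f$.
\end{remark}

\section{Proof of Theorem \ref{irregularity}}
In this section, $X$ is a smooth $n$-fold of general type and of maximal Albanese dimension. We write $c(X)=q(X)-\dim X\ge0$. The following results will be used.
\begin{itemize}
\item[(a)] We have $v(X)\ge2$ \cite{Ji}.
\item[(b)] If $n\ge2$ and the Albanese map is birational onto its image, then $v(X)\ge\frac52\chi(X)$ \cite[(1.7)]{BPS}.
\item[(c)] The quotient of a subvariety of an Abelian variety by the identity component of its stabilizer is a point or of general type \cite[Theorem 10.9]{Ue}.
\item[(d)] Let $V^i=\{\alpha\in\Pic^0(X):h^i(K_X\otimes\alpha)>0\}$. An irreducible component of $V^i$ through $0$ has the form $\Pic^0(A')$, where $A'$ is a quotient of $\Alb(X)$ in which the image of $X$ has dimension at most $n-i$ \cite{GL2}.
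\item[(e)] We have $\chi(X)\ge\min_{i>0}\{\operatorname{codim}_0V^i-i\}$, where $\operatorname{codim}_0$ is the codimension in $\Pic^0(X)$ at the origin \cite{PP}.
\end{itemize}

Suppose that $X$ has no higher irrational pencil. Then, for $i>0$, the variety $X$ maps onto each $A'$ in (d), so $\operatorname{codim}_0V^i-i\ge c(X)$. By (e), we get the Castelnuovo--de Franchis inequality of Pareschi and Popa:
\begin{equation}\label{cdf}
\chi(X)\ge c(X).
\end{equation}

\begin{lemma}\label{pencil}
Suppose that the image of $X$ in a quotient of $\Alb(X)$ has dimension less than $n$ and codimension $c_0\ge1$. Then a smooth birational model of $X$ admits a fibration over a smooth variety $Z$, with general fiber $F$, such that:
\begin{itemize}
\item $Z$ and $F$ are positive-dimensional, of general type and of maximal Albanese dimension;
\item $c(Z)\ge c_0$ and $c(X)\le c(Z)+c(F)$.
\end{itemize}
\end{lemma}

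\begin{proof}
Divide the quotient by the identity component of the stabilizer of the image. The new image still has codimension $c_0$ and generates the ambient Abelian variety. So it is not a point, and it is of general type by (c). Let $Z$ be a smooth model of the Stein factorization of the map from $X$ to this image. Then $Z$ is of general type and of maximal Albanese dimension, and $c(Z)\ge c_0$.

The general fiber inherits both properties from $X$. Finally, a holomorphic one-form which restricts to zero on a general fiber comes from $Z$. Hence $q(X)\le q(Z)+q(F)$.
\end{proof}

\begin{lemma}\label{volume}
We have $v(X)\ge2\max\{1,c(X)\}$.
\end{lemma}

\begin{proof}
We use induction on $n$; see \cite[Section 2.2]{CJ} for related bounds. By (a), it suffices to show $v(X)\ge2c(X)$. If $X$ has no higher irrational pencil, which is the case for curves, this follows from \eqref{severi} and \eqref{cdf}. Otherwise take a prepared model of the fibration in Lemma \ref{pencil}. By Lemma \ref{product} and induction,
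$$
v(X)\ge v(Z)v(F)\ge4c(Z)\max\{1,c(F)\}\ge2\big(c(Z)+c(F)\big)\ge2c(X).\qedhere
$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{irregularity}]
If $c(X)=0$, everything follows from \eqref{severi}. So let $c(X)\ge1$.

\textbf{Case I}. Suppose that $X$ has a higher irrational pencil, and take the fibration of Lemma \ref{pencil}. Applying \eqref{normalized}, then \eqref{severi} for $F$, and then Lemma \ref{volume}, we get
\begin{equation}\label{fibred}
v(X)-2\chi(X)\ge\tfrac12v(Z)v(F)\ge2c(Z)\max\{1,c(F)\}.
\end{equation}
Since $c(Z)\ge1$, the right side is at least
$$
2\big(c(Z)+c(F)-1\big)\ge2\big(c(X)-1\big).
$$
This proves (3). The right side is also at least $2$, hence at least $c(X)$, which proves (1) in this case.

If the Albanese image is not of general type, then by (c) its stabilizer has positive dimension. Its quotient by the identity component of the stabilizer has dimension less than $n$ and codimension $c(X)$. So we may take $c_0=c(X)$ in Lemma \ref{pencil}, and \eqref{fibred} gives (2).

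\textbf{Case II}. Suppose that $X$ has no higher irrational pencil, and let $Y$ be a resolution of its Albanese image. By the previous paragraph, $Y$ is of general type. After modifying $X$, we have a generically finite morphism $X\to Y$.

The composition $\Alb(X)\to\Alb(Y)\to\Alb(X)$ is the identity and the first map is onto, so $\Alb(Y)=\Alb(X)$. Thus $c(Y)=c(X)$, the Albanese map of $Y$ is birational onto its image, and $Y$ has no higher irrational pencil. Theorem \ref{relative} (2), (b) and \eqref{cdf} now give
$$
v(X)-2\chi(X)\ge v(Y)-2\chi(Y)\ge\tfrac12\chi(Y)\ge\tfrac12c(X).
$$
This completes the proof of (1).
\end{proof}

\begin{remark}\label{conditional}
If $\frac52$ in (b) can be replaced by $\lambda$ in dimension $n$, then Case II gives
$$
\vol(X)\ge2n!\,\chi(K_X)+(\lambda-2)\,n!\,(q-n)
$$
for all $X$ as in Theorem \ref{irregularity} without higher irrational pencils. The value $\lambda=4$ would give the coefficient $2n!$.
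\end{remark}

\end{document}
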